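# The Long Words of a Quantum Markov Partition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherent-state quantization of a Markov partition splits the trace of the $L$-th power of a quantum map into partial traces, one for each symbolic word. For linear and analytically perturbed cat maps we determine these partial traces up to $L=o(N/\log^2N)$, where $N$ is the dimension of the Hilbert space. A typical periodic orbit contributes to each word its Gutzwiller amplitude times the probability of reading that word from the orbit through independent Gaussian errors. The relative error, summed over all words, tends to zero. It follows that a typical admissible word gives its Gutzwiller term if and only if $L=o(\sqrt N)$. Past this threshold the admissible word is damped at a rate fixed by the perimeter of the partition, and the Gutzwiller term is carried by forbidden words.

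## I. Introduction

A Markov partition labels the periodic orbits of a hyperbolic map by words, so that sums over orbits become sums governed by a finite grammar. Quantum spectra involve periods $L$ as long as the Heisenberg time $N=1/2\pi\hbar$. A quantum symbolic dynamics must therefore be understood for long words.

Vallejos and Saraceno [1], extending work on the baker's map [2], quantized the characteristic functions of the Markov rectangles. They obtained an exact decomposition $\mathrm{Tr}\,\hat U^L=\sum_\nu\tau(\nu)$ over words of length $L$. They argued by stationary phase, at fixed $L$, that an admissible word gives the Gutzwiller term of its orbit and that a forbidden word is negligible. The first statement was tested numerically on one word of length two.

Later work gave norm bounds for the words of smooth partitions, up to any fixed multiple of $\log(1/\hbar)$ [3]. Faure [4] proved the trace formula for perturbed cat maps on the same time scale, and Moy [5] has treated Anosov energy levels at logarithmic times. Trace formulas for all times are known for linear cat maps [6] and for non-unitary propagators built from classical resonances [7]. These formulas concern orbits, and do not say how an orbit is distributed among words. For the baker's map, boundaries produce anomalous terms [2,8], and numerical data suggest that the semiclassical traces break down near $L\sim\hbar^{-1/2}$ [9] (see also [10]). That map, however, is itself discontinuous. We know of no earlier asymptotic formula for the partial traces of [1] when $L$ is a power of $N$.

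Here we prove one. A typical periodic point $x$, with Gutzwiller amplitude $G_x$, contributes to the word $\epsilon_0\dots\epsilon_{L-1}$ the amount

$$G_x\prod_{t=0}^{L-1}\chi_{\epsilon_t}(f^tx),\tag{1}$$

where $\chi_i$ is the Gaussian smoothing of the characteristic function of the $i$-th rectangle. This holds in total variation over the words, up to the Heisenberg time divided by $\log^2N$. We deduce that the picture of [1] is correct precisely for $L=o(\sqrt N)$, and we find what replaces it afterwards. The threshold is present even for linear cat maps, whose trace formula is exact.

The proof borrows the frame moving with the orbit from [4], the escape function from [11], and the rank-one limit of a dilation from [7]. The additional point is that arbitrarily many encounters with edges of one kind can be summed exactly, while edges of different kinds interact weakly.

Section II constructs the contribution of an orbit to a word. Section III establishes the properties of the kernels involved. Section IV states and proves the two theorems, and Section V discusses their scope.

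## II. Construction

Let $A\in SL(2,\mathbb Z)$, let $V$ be real analytic with period one, and put

$$F(z)=(q',\,p'-V'(q')),\qquad (q',p')=Az.\tag{2}$$

We assume that the induced map $f$ of the unit torus is Anosov, as happens when $|\mathrm{tr}A|>2$ and $V''$ is small. Then $f$ is mixing, and its stable and unstable directions $E^s,E^u$ are $C^1$ line fields. Two orbits that always stay within a certain distance $\varepsilon_*$ coincide [12].

Let $R_1,\dots,R_P$ be a Markov partition, with characteristic functions $\Delta_i$. The set where different rectangles meet is $\partial=\partial^s\cup\partial^u$. Here $\partial^s$ consists of finitely many disjoint stable arcs ending on $\partial^u$, and conversely. The total length is $|\partial|$. We call the partition *fine* if its rectangles have diameter at most $\varepsilon_*/2$. The five rectangles of [1] give a fine partition after a fixed number of refinements.

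Constants $C,c>0$ and $\theta\in(0,1)$ depend only on the map and the partition, and may change from line to line. The sign $\asymp$ means equality up to such constants.

Take $N$ even. Let $T(v)=e^{i(v_p\hat q-v_q\hat p)/\hbar}$, let $|z\rangle=T(z)|0\rangle$ be the circular coherent states, and let $\hat A$ be a metaplectic operator for $A$. The propagator is $\hat U=e^{-iV(\hat q)/\hbar}\hat A$. Torus states are obtained by applying $\sum_{n\in\mathbb Z^2}T(n)$, and the periodized coherent states $|z\rangle_{\mathbb T}$ resolve the identity [4,13]. The quantum rectangles and their Weyl symbols are

$$\hat R_i=\int_{R_i}|z\rangle_{\mathbb T}\langle z|_{\mathbb T}\,\frac{dz}{2\pi\hbar},\qquad 
\chi_i(z)=\frac1\pi\int\Delta_i(z+\sqrt\hbar\,\zeta)\,e^{-|\zeta|^2}d\zeta .\tag{3}$$

These are the coherent rectangles of [1], with an integral in place of the sum over a mesh, normalized so that $\sum_i\hat R_i=1$. The partial trace $\tau(\nu)=\mathrm{Tr}(\hat U\hat R_{\epsilon_{L-1}}\cdots\hat U\hat R_{\epsilon_0})$ is an integral over closed paths in the unit square:

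$$\tau(\nu)=\sum_{n_0,\dots,n_{L-1}\in\mathbb Z^2}\int\prod_{t=0}^{L-1}\langle z_{t+1}|T(-n_t)\hat U|z_t\rangle\,\Delta_{\epsilon_t}(z_t)\,\frac{dz_t}{2\pi\hbar}.\tag{4}$$

For $x\in\mathrm{Fix}\,f^L$ choose lifts $x_t=x_{t+L}$ of its iterates, so that $F(x_t)=x_{t+1}+n_t$ with $n_t\in\mathbb Z^2$. Fix a small $\eta\le\varepsilon_*/4$. We define $\tau_x(\nu)$ as the part of (4) coming from paths that stay within $\eta$ of the orbit and have the same windings $n_t$. It vanishes outside the set

$$\mathcal W(x)=\{\nu:\ \mathrm{dist}(x_t,R_{\epsilon_t})\le\eta\ \text{ for all }t\}.$$

To follow the orbit, let $q_x$ be the first coordinate of $Ax$. The composition rule for translations gives

$$\hat U\,T(x)=e^{i[q_xV'(q_x)/2-V(q_x)]/\hbar}\;T(Fx)\,U_{x,\sqrt\hbar}.\tag{5}$$

In variables scaled by $\sqrt\hbar$, where Planck's constant is one, the last operator is

$$U_{x,h}=e^{-iV_{x,h}(\hat q)}\hat A,\qquad V_{x,h}(q)=q^2\int_0^1(1-r)V''(q_x+rhq)\,dr .$$

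Put $K_{x,h}(\zeta',\zeta)=\langle\zeta'|U_{x,h}|\zeta\rangle/2\pi$. Then

$$\tau_x(\nu)=e^{iS_x/\hbar}\int_{|\zeta_t|\le\eta/\sqrt\hbar}\ \prod_t K_{x_t,\sqrt\hbar}(\zeta_{t+1},\zeta_t)\,\Delta_{\epsilon_t}(x_t+\sqrt\hbar\,\zeta_t)\,d\zeta_t ,\tag{6}$$

where $S_x=\sum_t[\tfrac12q_{x_t}V'(q_{x_t})-V(q_{x_t})+\tfrac12n_t\wedge x_{t+1}]$ is the action.

At each point $y$ choose canonically conjugate linear forms $u_y,s_y$ vanishing on $E^s(y),E^u(y)$, respectively. In these coordinates $Df=\mathrm{diag}(\lambda(y),1/\lambda(y))$. Using an adapted norm, we arrange that the forms are bounded and that $|\lambda|$ is Hölder, with $|\lambda|\ge\lambda_*>1$. Along the orbit we write $u_t,s_t,\lambda_t$, and

$$J(t,t')=\lambda_t\cdots\lambda_{t'-1},\qquad \Lambda=J(0,L).$$

From the $u_t$ representation to the $u_{t+1}$ representation, the metaplectic operator $U_{x_t,0}$ is a dilation,

$$\psi(v)\mapsto e^{i\gamma_t}|\lambda_t|^{-1/2}\psi(v/\lambda_t).\tag{7}$$

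The sum $\gamma_x=\sum_t\gamma_t$ is the Maslov phase, and the Gutzwiller amplitude is

$$G_x=\frac{e^{iS_x/\hbar+i\gamma_x}}{|\det(1-D_xf^L)|^{1/2}}=\frac{e^{iS_x/\hbar+i\gamma_x}}{|\Lambda|^{1/2}(1-1/\Lambda)} .\tag{8}$$

## III. Properties

All estimates in this section are uniform in the orbit and its period.

**(a) One step.** Let $F_{x,h}(\zeta)=[F(x+h\zeta)-F(x)]/h$ and $\xi=\zeta'-F_{x,h}(\zeta)$. For $0\le h\le1$ and $j=0,1,2$,

$$|\partial_h^jK_{x,h}(\zeta',\zeta)|\le C(1+|\zeta|+|\zeta'|)^{3j}\,e^{-c\min(|\xi|^2,\,|\xi|/h)}.\tag{9}$$

To prove this, let $q_0$ and $q'$ be the first coordinates of $A\zeta$ and $\zeta'$. Up to a factor of constant modulus,

$$K_{x,h}=\int\exp\!\big[-\tfrac12(q-q')^2-\tfrac b2(q-q_0)^2-i\xi_pq-i\tilde V(q)\big]dq .$$

Here $\mathrm{Re}\,b>0$, and $\tilde V$ is $V_{x,h}$ minus its linear Taylor polynomial at $q_0$. In a strip $|\mathrm{Im}\,q|\le c/h$, the function $\tilde V''(q)=V''(q_x+hq)$ is bounded. Hence, for real $q$ and $|y|\le c/h$,

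$$|\mathrm{Im}\,\tilde V(q-iy)|\le C|y|(|q-q_0|+|y|).$$

On the line $q-iy$ the integrand is therefore at most $\exp[-c(q-q')^2-c(q-q_0)^2+Cy^2-\xi_py]$. Take $y$ to be a small multiple of $\mathrm{sgn}(\xi_p)\min(|\xi_p|,1/h)$ and integrate. Since $\xi_q=q'-q_0$, this gives (9) for $j=0$. Derivatives in $h$ only insert a holomorphic factor of size $O((1+|q|)^{3j})$.

**(b) Reduction to orbits.** For $L\le cN$,

$$\sum_\nu\Big|\tau(\nu)-\sum_{x\in\mathrm{Fix}f^L}\tau_x(\nu)\Big|\le Ce^{-cN}\min_x|G_x| .\tag{10}$$

By the closing lemma [12], there is $\eta'>0$ such that a closed path whose jumps $|z_{t+1}+n_t-F(z_t)|$ are all below $\eta'$ is counted in some $\tau_x$. The point $x$ is unique because $2\eta<\varepsilon_*$.

Every other path has a jump of at least $\eta'$. By (5) and (9), that step contributes at most $Ce^{-cN}$ after summing over its winding. Each remaining step integrates to at most $C$, and the last integration gives $N$. The left side of (10) is thus at most $LNC^Le^{-cN}$, while $|G_x|\ge C^{-L}$. This proves (10).

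For a fine partition the sets $\mathcal W(x)$ are disjoint. Then (10) identifies $\tau_x$ with the full partial trace $\tau$ on $\mathcal W(x)$.

**(c) Weighted kernels.** Let $t<t'$ and $J=J(t,t')$. Denote by $(u,s)$ the coordinates of $\zeta$ at time $t$, and by $(u',s')$ those of $\zeta'$ at time $t'$. Put $Q_t=s_t^2-u_t^2$, $\alpha=u-u'/J$ and $\beta=s'-s/J$. Using only $|1/J|\le1/\lambda_*$, we have

$$\begin{aligned}Q_{t'}(\zeta')-Q_t(\zeta)&=(\alpha+u'/J)^2+(\beta+s/J)^2-u'^2-s^2\\&\le C(\alpha^2+\beta^2)-c(|\zeta|^2+|\zeta'|^2).\end{aligned}\tag{11}$$

Call a kernel *confined* if it is bounded by $Ce^{-c(|\zeta|^2+|\zeta'|^2)}$. By (11), a kernel bounded by $C\exp[-c(\alpha^2+\beta^2)+C|\zeta|+C|\zeta'|]$ becomes confined when multiplied by

$$\Gamma=\exp[aQ_{t'}(\zeta')-aQ_t(\zeta)],$$

provided $a>0$ is small. We fix $a$ small enough for the uses in (c) and (d), and choose $\eta$ afterwards.

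For $t'=t+1$ define

$$\mathcal K_t=e^{-i\gamma_t}|\lambda_t|^{1/2}\,\Gamma\,K_{x_t,\sqrt\hbar}$$

when $|\zeta|,|\zeta'|\le\eta/\sqrt\hbar$, and $\mathcal K_t=0$ otherwise. Define $\mathcal K_t^0$ and $\mathcal K_t^1$ in the same way from $K_{x_t,h}$ and $\partial_hK_{x_t,h}$ at $h=0$, without the cutoff.

Inside the cutoff, and for $h\le\sqrt\hbar$, we have $|\xi|\le1/h$ and $|\xi|^2\ge c(\alpha^2+\beta^2)-C\eta^2|\zeta|^2$. For small $\eta$ the last term is absorbed by (11). Thus (9) and Taylor's formula show that the three kernels are confined, and that

$$\mathcal K_t=\mathcal K_t^0+\sqrt\hbar\,\mathcal K_t^1+\hbar\times(\text{a confined kernel}).\tag{12}$$

The kernel $\mathcal K^1_t$ is odd under $(\zeta',\zeta)\to(-\zeta',-\zeta)$, since it comes from inserting $\hat q^3$.

For a family of kernels $X=(X_w)$ indexed by words, set

$$\|X\|=\int\sup_{\zeta'}\sum_w|X_w(\zeta',\zeta)|\,d\zeta .$$

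Families are multiplied by composing kernels and concatenating words. We write $X_{[t,t')}=X_{t'-1}\cdots X_t$. Clearly $\|XX'\|\le\|X\|\|X'\|$ and $\sum_w|\mathrm{Tr}X_w|\le\|X\|$, where $\mathrm{Tr}$ is the integral over the diagonal.

**(d) Straight edges.** Let $\Psi(v)=\frac12(1+\mathrm{erf}\,v)$. Consider model families $Y_t=(c_t\,\mathcal K_t^0\Delta^0_{t,\epsilon})_\epsilon$, with $\Delta^0_{t,\epsilon}$ acting by multiplication, of three kinds.

- At a *free* time there is one symbol, and $c_t=\Delta^0_t=1$.
- At a *stable edge*, $\Delta^0_{t,\pm}$ is the characteristic function of the half-plane $\pm(d_t+b_tu_t(\zeta))>0$. Here $d_t\ge0$ and the form $b_tu_t$ has unit norm. Either both symbols are kept and $c_t=1$, or only $+$ is kept and $c_t=1/\Psi(d_t)\le2$.
- At an *unstable edge* the same holds with $s_t$ in place of $u_t$.

In each case $\omega_t(\epsilon)=c_t\pi^{-1}\int\Delta^0_{t,\epsilon}e^{-|\zeta|^2}d\zeta$ is a probability vector. Put $\omega(w)=\prod\omega_t(\epsilon_t)$. An interval is *pure* if it does not contain both kinds of edge.

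Let $\varphi_{t,\zeta}(v)$ be the wave function of $|\zeta\rangle$ in the $u_t$ representation. It is a normalized multiple of $\exp[-k_t(v-u)^2/2+isv]$, with $k_t$ in a compact subset of $\mathrm{Re}\,k>0$. The functions

$$r_t(\zeta)=e^{aQ_t(\zeta)}\int\overline{\varphi_{t,\zeta}(v)}\,dv,\qquad l_t(\zeta)=\frac{e^{-aQ_t(\zeta)}}{2\pi}\,\varphi_{t,\zeta}(0)$$

are even, decaying Gaussians. We pair them with kernels by integration, without complex conjugation. On every pure interval, however long,

$$\|Y_{[t,t')}\|\le C,\tag{13}$$

$$l_{t'}\,Y_{[t,t'),w}\,r_t=\omega(w),\tag{14}$$

$$\|Y_{[t,t')}-\omega\;r_{t'}\otimes l_t\|\le \frac C{|J(t,t_-)|}+\frac C{|J(t_+,t')|}.\tag{15}$$

Here $t_-$ and $t_+$ are the first and last edge times. If there are none, the bound in (15) is $C/|J(t,t')|$.

Suppose first that the edges are stable. The coherent-state quantization of $\Delta^0_{j,\pm}$ is $\Psi(\pm(d_j+b_j\hat u_j))$, as its Weyl symbol shows. We move these multiplication operators through the dilations (7). Apart from the initial factor $c_t\Delta^0_t(\zeta)$, the kernel of $Y_{[t,t'),w}$ becomes

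$$\frac\Gamma{2\pi}\int\overline{\varphi_{t',\zeta'}(v)}\;\Phi_w(v)\,\varphi_{t,\zeta}(v/J)\,dv,\qquad 
\Phi_w(v)=\prod_jc_j\Psi\Big(\pm\Big[d_j+\frac{b_jv}{J(j,t')}\Big]\Big).\tag{16}$$

The product runs over the edge times in $(t,t')$.

The formula $\Psi(v)=\pi^{-1/2}\int_0^\infty e^{-(r-v)^2}dr$ gives $|\Psi(v-iy)|\le\Psi(v)e^{y^2}$ for real $v,y$. Also $\Psi(v)+\Psi(-v)=1$, and $\Psi(d+v)\le\Psi(d)e^{2|v|}$ for $d\ge0$. Since $\sum_j|J(j,t')|^{-1}\le C$, it follows that

$$\sum_w|\Phi_w(v-iy)|\le e^{C|v|+Cy^2},$$

whatever the number of edges.

The integrand in (16) extends to an entire function. On the line $v-iy$ its modulus, summed over $w$, is at most

$$C\exp[-c(v-u')^2-c(v/J-u)^2+C|v|+Cy^2-\beta y].$$

Take $y$ to be a small multiple of $\beta$. The integral is then at most $C\exp[C|u'|-c(\alpha^2+\beta^2)]$, and (c) gives (13).

For unstable edges we use the $s$ representation and move the factors to the initial time. The integral becomes $\int\overline{\tilde\varphi_{t',\zeta'}(v/J)}\,\Phi_w(v)\,\tilde\varphi_{t,\zeta}(v)\,dv$. Here the tilde denotes the Fourier transform, and $J(t,j)$ replaces $J(j,t')$ in $\Phi_w$. The same estimate applies with $\alpha$ and $\beta$ exchanged.

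Without edges, $\Phi=1$. Differentiating (16) in $1/J$ only inserts a polynomial, and the value at $1/J=0$ is $r_{t'}(\zeta')l_t(\zeta)$. This proves (15) for free intervals. Letting their ends recede through multiples of the period, we obtain

$$\mathcal K^0_tr_t=r_{t+1},\qquad l_{t+1}\mathcal K_t^0=l_t,\qquad l_tr_t=1 .\tag{17}$$

Now attach ever longer free intervals to both ends of a pure one. The resulting kernel tends to $(l\,Y_w\,r)\,r\otimes l$. On the other hand, $\Phi_w$ tends boundedly to the constant $\omega(w)$, so (16) tends to $\omega(w)\,r\otimes l$. The same holds for unstable edges. This proves (14).

Finally, replace the free stretches before $t_-$ and after $t_+$ by their rank-one limits. Equations (13) and (14) then give (15). If either stretch is empty, (15) already follows from (13).

**(e) Perturbations.** Suppose that $[t,t')$ is pure and $\varepsilon=\sum_{t\le j<t'}\|X_j-Y_j\|\le1$. Expand $X_{[t,t')}$ in the differences $X_j-Y_j$. By (13), the terms of order $k$ have total norm at most $C(C\varepsilon)^k/k!$. Hence

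$$\|X_{[t,t')}-Y_{[t,t')}\|\le C\varepsilon,$$

and the terms beyond first order contribute at most $C\varepsilon^2$.

**(f) Closing the cycle.** Cut the period into $k\ge2$ consecutive segments $[t_j,t_{j+1})$. Write

$$X_{[t_j,t_{j+1})}=\omega\;r_{t_{j+1}}\otimes l_{t_j}+E_j,\qquad e_j=\|E_j\|,\qquad e'_j=\sum_w|l_{t_{j+1}}E_{j,w}r_{t_j}| .$$

If $\sum_j(e'_j+e_j^2)\le1/4$, then

$$\sum_\nu|\mathrm{Tr}X_{[0,L),\nu}-\omega(\nu)|\le C\sum_j(e'_j+e_j^2).\tag{18}$$

To see this, expand the cyclic product. The term without any $E_j$ gives $\omega(\nu)$, by (17). The term containing all of them contributes at most $e_0e_1$.

In every other term the trace factorizes over the maximal runs of consecutive $E_j$. After summing over words, a run of length one at $j$ weighs $e'_j$. A run of length $n\ge2$ starting at $j$ weighs at most $Ce_je_{j+1}2^{2-n}$. These terms total at most $\prod_j(1+e'_j+Ce_je_{j+1})-1$, which proves (18).

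## IV. Symbolic decomposition for long words

Give the points of $\mathrm{Fix}\,f^L$ the probabilities $\mu_L(x)\propto|G_x|^2$. This is the weighting of the Hannay–Ozorio de Almeida sum rule [14], and it is uniform for a linear map.

Let $\nu_x$ be the itinerary of $x$, with any choice made at points of $\partial$. Put $d_t=\mathrm{dist}(x_t,\partial)/\sqrt\hbar$ and

$$D(x)=\sum_\nu\Big|\frac{\tau_x(\nu)}{G_x}-\prod_t\chi_{\epsilon_t}(x_t)\Big|+\Big|\frac{\tau_x(\nu_x)}{G_x\prod_t\Psi(d_t)}-1\Big| .$$

The first term is the total error of (1). The second is the relative error for the itinerary itself, whose weight may be very small.

**Theorem 1.** *For every Markov partition as in Section II, every $L$ and every even $N$,*

$$\sum_x\mu_L(x)\min\{1,D(x)\}\le C\Big(\frac{L\log^2N}{N}+\frac{\log^{3/2}N}{\sqrt N}+\theta^L\Big).\tag{19}$$

We first bound $D(x)$ for a single orbit and then average. We may assume that $N$ and $L$ are large.

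*A single orbit.* Put $m=\lceil C_0\log N\rceil$ and $\delta=\sqrt{m\hbar}$. Choose $C_0$ so large that $\lambda_*^{-m}\le\hbar$, and that the Gaussians above have mass $O(\hbar)$ in $|\zeta|\ge\sqrt m$.

Call $t$ a stable edge time if $\mathrm{dist}(x_t,\partial^s)\le\delta$, an unstable edge time if $\mathrm{dist}(x_t,\partial^u)\le\delta$, and free otherwise. Let $n$ be the number of edge times in a period. Define

$$\mathcal E(x)=\frac1{|\Lambda|}+m\Big(L\hbar+(n+1)\sqrt\hbar+\frac nL\Big)+\sum_{(t,t')}\frac1{|J(t,t')|}.\tag{20}$$

The sum is over $0\le t<L$ and $t\le t'\le t+3m$, with one of $t,t'$ a stable and the other an unstable edge time. We claim that

$$D(x)\le C\,\mathcal E(x)\quad\text{whenever }\mathcal E(x)\le c.\tag{21}$$

Since $J(t,t)=1$, the hypothesis excludes times of both kinds. At a stable edge time, the disc of radius $\delta$ about $x_t$ therefore meets $\partial$ in a single stable arc separating two rectangles. Its tangent stays within $C\delta$ of $E^s(x_t)$. In the variable $\zeta$, the arc lies within $Cm\sqrt\hbar$ of a line parallel to $E^s(x_t)$ at distance $d_t$ from the origin. Unstable edge times are alike. This defines the model families $Y_t$ of (d), with $+$ standing for the symbol of $\nu_x$.

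Let $X_t$ be the family $c_t\mathcal K_t(\zeta',\zeta)\Delta_\epsilon(x_t+\sqrt\hbar\zeta)$. We treat two cases together. In the first, all symbols are kept and $c_t=1$. In the second, only the symbols of $\nu_x$ are kept, and $c_t=1/\Psi(d_t)$ at edge times. Missing members of a family count as zero.

The weights $\Gamma$ cancel around a closed path, so (6) and (8) give

$$\frac{\tau_x(\nu)}{G_x}\prod_tc_t=(1-1/\Lambda)\,\mathrm{Tr}X_{[0,L),\nu}.\tag{22}$$

By (12) and confinement,

$$\begin{aligned}\|X_t-Y_t-\sqrt\hbar\,\omega_t\mathcal K^1_t\|&\le C\hbar&&\text{at free times},\\ \|X_t-Y_t\|&\le Cm\sqrt\hbar&&\text{at edge times}.\end{aligned}\tag{23}$$

We now cut the period. For consecutive edge times $t<t'$ the rules are as follows.

1. If $t'-t\ge3m$, cut at $t+m$ and $t'-m$. Divide the interval between these cuts into pieces with lengths in $[m,2m)$.
2. If $t'-t<3m$ and the kinds differ, cut once, at $t''$ with $|J(t,t'')|\asymp|J(t'',t')|\asymp|J(t,t')|^{1/2}$. We can take $t<t''<t'$, because $|J(t,t')|\ge1/\mathcal E$ is large.
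3. Otherwise make no cut.

If $n\ge1$, rule 1 applies at least once, since $mn/L$ is small. If $n=0$ and $L\ge2m$, divide the whole period into pieces with lengths in $[m,2m)$. In both situations there are at least two segments, and all are pure.

On a segment without edge times, (e), (15) and (23) give $e_j\le Cm\sqrt\hbar$. Moreover $l_{t+1}\mathcal K^1_tr_t=0$ by parity. By (17), each first-order term therefore contributes only $O(\hbar)$ to $e'_j$, and $e'_j\le Cm^2\hbar$. There are at most $L/m$ such segments. Together they add $O(Lm\hbar)$ to the sum in (18).

A segment with $n_j\ge1$ edge times has length at most $6mn_j$. By (e) and (23), it differs from its model by $O(mn_j\sqrt\hbar)$. The exact identity (14) and the bound (15) give

$$e'_j\le Cmn_j\sqrt\hbar,\qquad e_j\le Cmn_j\sqrt\hbar+\frac C{|J(t_j,t_-)|}+\frac C{|J(t_+,t_{j+1})|}.$$

At a cut made by rule 1, the corresponding fraction is $O(\hbar)$. At a cut made by rule 2, its square is $O(1/|J(t,t')|)$. Altogether, $\sum_j(e'_j+e_j^2)\le C\mathcal E$, and (18) yields

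$$\sum_\nu|\mathrm{Tr}X_{[0,L),\nu}-\omega(\nu)|\le C\mathcal E.\tag{24}$$

In the remaining situation, $n=0$ and $L<2m$, this follows directly from (e), (15) and (17).

When all symbols are kept, the comparison of arcs with lines also gives $\sum_\epsilon|\chi_\epsilon(x_t)-\omega_t(\epsilon)|\le Cm\sqrt\hbar$ at edge times. At free times the bound is $C\hbar$. The two product measures thus differ by $O(\mathcal E)$ in total variation. When only $\nu_x$ is kept, $\omega=1$ and $\prod_tc_t\Psi(d_t)=1+O(L\hbar)$. With (22) and (24), this proves (21).

*The average.* Fix an auxiliary fine Markov partition. Only finitely many periodic orbits meet the boundary of either partition, since a stable or unstable manifold contains at most one periodic point. We discard them, at a cost $O(\theta^L)$.

A *cylinder* $Z$ with window $I$, an interval of integers, is a nonempty set of points whose iterates at the times in $I$ lie in prescribed open rectangles. Put $J_I(y)=\prod_{t\in I}|\lambda(f^ty)|$. The area $\mathcal A$ is the Gibbs measure of $-\log|\lambda|$ [15], which means that

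$$\mathcal A(Z)\asymp1/J_I(y)\qquad(y\in Z).\tag{25}$$

We need three consequences.

(i) For windows $I,I'$ and any $y\in Z\cap Z'$,

$$\mathcal A(Z\cap Z')\le C\mathcal A(Z)\mathcal A(Z')J_{I\cap I'}(y).$$

If the windows overlap, apply (25) to their union. If not, sum also over the symbols between them.

(ii) We have $\mu_L(B)\asymp\mathcal A(B)$ if $B$ is a union of cylinders with a common window of length at most $3L/4$. Indeed, $|G_x|^2$ is comparable to the area of the cylinder of length $L$ containing $x$, and different periodic points lie in different such cylinders. Conversely, mixing allows every admissible word of length $L-C$ to be completed to a closed word of length $L$. The case where $B$ is the whole torus fixes the normalization.

(iii) For $\rho\le1$, the $\rho$-neighbourhood of $\partial^s$ is covered, up to boundaries, by at most $C$ cylinders of area $\asymp\rho$. Their windows are $[0,j)$ with $j\le C(1+\log(1/\rho))$. To see this, take around each point of the neighbourhood the shortest such cylinder of area at most $\rho$. These cylinders have area at least $c\rho$, and are equal or disjoint. Each is a strip of width $O(\rho)$ along a local stable manifold. Since $E^s$ is Lipschitz, all lie within $C\rho$ of a fixed prolongation of $\partial^s$, which bounds their number. The same holds for $\partial^u$, with windows $(-j,0]$.

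Applying (ii) and (iii) at the scale $\max(\rho,\theta^L)$, with $\theta$ close to one, we get

$$\mu_L\{\mathrm{dist}(x,\partial)\le\rho\}\le C(\rho+\theta^L).\tag{26}$$

Suppose that $L\ge C_1m$, with $C_1$ large. Then the mean of $n$ is at most $CL\delta$. Consider edge times of different kinds at $0$ and $k$, where $0\le k\le3m$. In either order, the windows supplied by (iii) intersect only inside $[0,k]$. By (i) and (ii), the mean of $1/|J(0,k)|$ restricted to this event is at most $C\delta^2$. Since $\mu_L$ is invariant under $f$,

$$\sum_x\mu_L(x)\,\mathcal E(x)\le C(\theta^L+Lm^2\hbar+m\delta).$$

If $L<C_1m$, then (26) gives $\mu_L\{n\ge1\}\le C(m\delta+L\theta^L)$. For the other orbits $\mathcal E\le C(\theta^L+m\sqrt\hbar)$. In both ranges, (21) now gives (19). ∎

### A. An application: the threshold $L\sim\sqrt N$

Theorem 1 turns questions about partial traces into questions about visits to the boundary. Define

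$$g_0=-\log\Psi,\qquad g_1=-\Psi\log\Psi-(1-\Psi)\log(1-\Psi),\qquad \kappa_i=2|\partial|\int_0^\infty g_i(v)\,dv .$$

The factor $2|\partial|$ is the sum of the perimeters of the rectangles.

**Theorem 2.** *Let the partition be fine, and let $N,L\to\infty$ with $L=o(N/\log^2N)$. All limits below are in $\mu_L$-probability.*

1. *$\tau(\nu_x)/G_x\to1$ if and only if $L/\sqrt N\to0$.*

2. *If $L/\sqrt N\to\infty$, the argument of $\tau(\nu_x)/G_x$ tends to zero, and*
$$\frac{1}{L\sqrt\hbar}\log\Big|\frac{\tau(\nu_x)}{G_x}\Big|\to-\kappa_0,\qquad \sum_{\substack{\nu\in\mathcal W(x)\\ \nu\ \mathrm{forbidden}}}\frac{\tau(\nu)}{G_x}\to1 .$$

3. *If $L/\sqrt N\to\infty$, the least number of words of $\mathcal W(x)$ for which $\sum|\tau(\nu)|\ge|G_x|/2$ is $\exp[(\kappa_1+o(1))L\sqrt\hbar]$.*

The proof rests on a law of large numbers. Let $g\not\equiv0$ be Lipschitz on $[0,\infty)$, with $0\le g(v)\le Ce^{-v^2/2}$. Put

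$$H_g(x)=\sum_{t=0}^{L-1}g(d_t),\qquad \kappa_g=2|\partial|\int_0^\infty g .$$

We show that

$$\begin{aligned}&H_g\to0&&\text{if }L\sqrt\hbar\to0,\\ &\liminf\mu_L\{H_g\ge\kappa_gT/8\}>0&&\text{if }L\sqrt\hbar\to T\in(0,\infty),\\ &H_g/(L\sqrt\hbar)\to\kappa_g&&\text{if }L\sqrt\hbar\to\infty.\end{aligned}\tag{27}$$

Let $\phi(y)=g(\mathrm{dist}(y,\partial)/\sqrt\hbar)$. Then

$$\phi(y)\le C\sum_{j\ge1}e^{-(j-1)^2/2}\;\mathbf 1\{\mathrm{dist}(y,\partial)\le j\sqrt\hbar\}.\tag{28}$$

By (26), the mean of $H_g$ is at most $CL(\sqrt\hbar+\theta^L)$. This proves the first line of (27).

For the other two we first compute moments with respect to area. Normal coordinates along the arcs give $\int\phi\,d\mathcal A=(\kappa_g+o(1))\sqrt\hbar$.

Let $Z,Z'$ be cylinders of areas at most $\rho,\rho'$. If their windows $I,I'$ overlap, (25) bounds $\mathcal A(Z\cap Z')$ both by $C\rho\,\lambda_*^{-\#(I'\setminus I)}$ and by $C\rho'\lambda_*^{-\#(I\setminus I')}$. One of these two cardinalities is the distance between the left ends of the windows. For disjoint windows we use (i). Summing over shifts gives, for any fixed $C_2$,

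$$\sum_{|k|\le C_2\log N}\mathcal A(Z\cap f^{-k}Z')\le C(\rho+\rho'+\rho\rho'\log N).$$

By (iii) and (28), the covariances of $\phi$ and $\phi\circ f^k$ in this range have absolute sum $O(\sqrt\hbar)$.

Correlations of Lipschitz functions decay exponentially [15], so each covariance is also at most $C\theta^{|k|}\|\phi\|^2_{\mathrm{Lip}}\le C\theta^{|k|}/\hbar$. For large $C_2$ the remaining lags are negligible. Thus $\sum_{t\in I}\phi\circ f^t$ has variance at most $C\sqrt\hbar\,\#I$.

Split $[0,L)$ into two halves $I$, and extend each window by $\lfloor L/10\rfloor$ on both sides. On a cylinder with the extended window, the sum over $I$ varies by at most $CL\theta^L/\sqrt\hbar$. This tends to zero when $L\ge c/\sqrt\hbar$. Hence (ii) transfers probability bounds for these sums from area to $\mu_L$, up to constant factors. The Paley–Zygmund inequality for one half gives the second line of (27). Chebyshev's inequality for both halves gives the third.

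We can now prove Theorem 2. Since $\prod_t\Psi(d_t)\ge2^{-L}$ and $L=o(N)$, the error in (10) is negligible. Theorem 1 therefore gives

$$\tau(\nu_x)=G_x\,e^{-H_{g_0}(x)}\,(1+o(1))\tag{29}$$

in probability. Statement 1 follows from (27), passing to a subsequence for the "only if" part. The phase and the damping rate in statement 2 follow as well.

An admissible closed word codes a periodic point $y$, and so belongs to $\mathcal W(y)$. These sets are disjoint. Thus $\nu_x$ is the only admissible word of $\mathcal W(x)$ when the orbit avoids $\partial$. By Theorem 1, the sum of $\tau(\nu)/G_x$ over $\mathcal W(x)$ tends to one, while the term $\nu_x$ tends to zero. This completes statement 2.

For statement 3, (10), (22) and (24) let us replace $|\tau(\nu)/G_x|$ by the product measure $\omega$, with total error $o(1)$. Under $\omega$, the quantity $-\log\omega(\nu)$ is a sum of independent variables. Its mean is $H_{g_1}+o(1)$, and its variance is at most $CH_g$ with $g=e^{-v^2/2}$. By (27) and Chebyshev's inequality, words of weight $\exp[-(\kappa_1+o(1))L\sqrt\hbar]$ carry all but $o(1)$ of the mass. The count follows. ∎

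## V. Concluding remarks

The quantum Markov partition of [1] has two regimes. For $1\ll L\ll\sqrt N$, far beyond the Ehrenfest time, a typical orbit gives its whole amplitude to its own word. For $\sqrt N\ll L\ll N/\log^2N$, it shares that amplitude among exponentially many forbidden words, asymptotically all with the same phase. Equation (29) describes the crossover. Both regimes are governed by the profile $\Psi$, which appeared in [1] as the eigenvalue distribution of a single rectangle.

The estimates are relative to each Gutzwiller term and hold for typical orbits, with (21) as an explicit criterion for an individual one. They give no error bound for the full trace, where exponentially many terms cancel. Orbits passing within about $\sqrt\hbar$ of a corner are excluded, and the Kirkwood rectangles of [1] are not treated. The threshold $\sqrt N$ is sharp, but we do not claim that the factor $\log^2N$ is optimal.

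## References

[1] R. O. Vallejos and M. Saraceno, *The construction of a quantum Markov partition*, arXiv:chao-dyn/9905012.

[2] M. Saraceno and A. Voros, Physica D **79**, 206 (1994).

[3] N. Anantharaman, Ann. of Math. **168**, 435 (2008); N. Anantharaman and S. Nonnenmacher, Ann. Inst. Fourier **57**, 2465 (2007). For a review see S. Nonnenmacher, arXiv:2606.12098.

[4] F. Faure, Ann. Inst. Fourier **57**, 2525 (2007).

[5] J. Moy, arXiv:2610.09046.

[6] J. P. Keating, Nonlinearity **4**, 309 (1991).

[7] F. Faure and M. Tsujii, Astérisque **375** (2015), arXiv:1206.0282; F. Faure, arXiv:2612.51051.

[8] F. Toscano, R. O. Vallejos and M. Saraceno, arXiv:chao-dyn/9703005.

[9] F.-M. Dittes, E. Doron and U. Smilansky, Phys. Rev. E **49**, R963 (1994).

[10] P. W. O'Connor, S. Tomsovic and E. J. Heller, Physica D **55**, 340 (1992); L. Kaplan and E. J. Heller, Phys. Rev. Lett. **76**, 1453 (1996).

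[11] B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **24–25** (1986); F. Faure, N. Roy and J. Sjöstrand, Open Math. J. **1**, 35 (2008).

[12] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995), Chaps. 6, 18 and 19.

[13] J. H. Hannay and M. V. Berry, Physica D **1**, 267 (1980); A. Bouzouina and S. De Bièvre, Commun. Math. Phys. **178**, 83 (1996).

[14] J. H. Hannay and A. M. Ozorio de Almeida, J. Phys. A **17**, 3429 (1984).

[15] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Mathematics **470** (Springer, 1975), Chaps. 1, 3 and 4.
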